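# Non-perturbative local isotropy beyond second order for passively advected magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominance of the isotropic sector is proved beyond second order for the three-dimensional Kazantsev–Kraichnan model with a mean magnetic field. The velocity exponent takes any value $0<\xi<1$, that is, any value below the dynamo threshold. Inertial-range statistics of real order $p$ behave as $(r/L)^{\zeta(p)}$ with an isotropic amplitude, and all anisotropic contributions are smaller by a positive power of $r/L$. The result holds up to the order $p_*$ at which the moments of a localized field cease to be bounded. We show that $p_*>2$ for every such $\xi$ and that $p_*\ge c/\xi$. The exponents $\zeta(p)$ are also proved not to be proportional to $p$. No expansion in $\xi$ or in the inverse dimension is used.

---

Kolmogorov's hypothesis of local isotropy [1] concerns the whole statistics of the small scales. For a magnetic field advected by a white-in-time velocity [2], it has been tested exactly on the pair correlation. Vergassola [3] found the isotropic exponent, which in three dimensions is

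$$\zeta_0=-\tfrac12(3+\xi)+\tfrac12\sqrt{3(3+\xi)(1-\xi)} .$$

Lanotte and Mazzino [4] calculated the anisotropic exponents and obtained the hierarchy $\zeta_0<\zeta_2<\cdots$. The second-order spectrum was completed in Refs. [5,6], and the mean-square theory was made rigorous by Bagnara, Grotto and Maurelli [7].

At other orders, the hierarchy is known from the renormalization group, to first [6] and second [8] order in $\xi$. The recent proof of anomalous scaling for a scalar in a frozen flow [9] also relies on a small roughness exponent. Two questions therefore remain at finite $\xi$. Do moments of order $p\neq2$ obey power laws? If so, is their leading term isotropic?

Here we answer both in the affirmative. The mechanism is that different magnetic fields advected by the same velocity become parallel at a power-law rate. This yields a spectral gap for the operator that carries statistics of order $p$ from one scale to the next.

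Several ideas come from earlier work. Mailybaev [10] described anomalous exponents as Perron–Frobenius eigenvalues, assuming the relevant convergence. The spectral argument follows the theory of Guivarc'h and Le Page [11] for random matrices. The alignment argument adapts the "dark subspaces" of quantum trajectories [12]. The dissipative mechanism in negative Sobolev norms is that of Ref. [7]. Our task is to establish compactness, irreducibility and alignment for the induction equation, whose state space is infinite dimensional.

The total magnetic field obeys

$$\partial_tB+v\cdot\partial B-B\cdot\partial v=\kappa\,\partial^2B,\qquad B(x,0)=B^o ,\tag{1}$$

in the Stratonovich sense, with $B^o\ne0$ uniform. The velocity is Gaussian, solenoidal and white in time. Its increments over a separation $x$ have covariance $2\delta(t-t')S_{\alpha\beta}(x)$, where

$$S_{\alpha\beta}(x)=|x|^\xi\left[(2+\xi)\delta_{\alpha\beta}-\xi\hat x_\alpha\hat x_\beta\right],\qquad 0<\xi<1 .\tag{2}$$

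The spectrum is $c_\xi|q|^{-3-\xi}$ times the transverse projector, with $c_\xi=O(\xi)$ as $\xi\to0$. We keep the modes $|q|\le1/\eta$ and take $\kappa\propto\eta^\xi$ equal to the eddy diffusivity of the discarded modes. The inertial range is the limit $\eta\to0$, whose existence is part of the proof.

At time $T$ the integral scale is $L=T^{1/(2-\xi)}$. We probe the field at scale $r$ with smooth, compactly supported vector fields $\varphi_1,\dots,\varphi_m$ of non-zero curl:

$$Y_i=r^{-3}\int B(x,T)\cdot\varphi_i(x/r)\,dx .\tag{3}$$

A statistic of order $p$ is an average $\langle f(Y)\rangle$, with $f$ positively homogeneous of degree $p$ and Lipschitz on the unit sphere of $\mathbb R^m$. Smeared multipoint correlations, absolute moments and structure functions are all of this form.

**Theorem.** *Let $0<\xi<1$. The threshold $p_*$ defined in (17) satisfies $p_*>2$ and $p_*\ge c/\xi$, with $c>0$ an absolute constant. For every $0<p<p_*$ there are numbers $\zeta(p)$ and $\Delta(p)>0$, independent of $f$ and of the probes, such that for $r/L\to0$*

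$$\langle f(Y)\rangle=|B^o|^p\,(r/L)^{\zeta(p)}\left[A_f+O\big((r/L)^{\Delta(p)}\big)\right].\tag{4}$$

*The amplitude $A_f$ does not depend on $B^o$, and the error is uniform in the direction of $B^o$. The amplitude vanishes for odd $f$ and is positive for $f=|Y|^p$. The function $\zeta$ is concave, $\zeta(2)=\zeta_0$, and*

$$\zeta(p)>\tfrac p2\zeta_0\quad(p<2),\qquad \zeta(p)<\tfrac p2\zeta_0\quad(p>2).\tag{5}$$

Below, $c$ and $C$ are positive constants and $\theta\in(0,1)$ is a rate. All three may change from line to line.

We begin by rewriting the problem as a product of independent random operators. For solenoidal $h$ put $\mathcal L_hb=h\cdot\partial b-b\cdot\partial h$. If $b=\operatorname{curl}\varphi$, then $\int\varphi\cdot\mathcal L_hB=\int b\cdot(B\times h)$, which is antisymmetric in $B$ and $b$. The adjoint of (1) is thus the same equation with velocity $-v(T-t)$, which has the law of $v$. Hence, jointly in $i$ and in law,

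$$Y_i=B^o\cdot M\big(b^i(T)\big),\qquad M(b)=\tfrac12\int x\times b\,dx .\tag{6}$$

Here $b^i$ solves the induction equation with initial datum $\operatorname{curl}[r^{-3}\varphi_i(x/r)]$.

The dipole moment $M$ is translation invariant. A non-anticipating translation preserves the law of the velocity increments, and incompressibility removes the associated Itô correction. We are therefore free to choose a moving frame, in which we take

$$u=v-(\rho*v)(0)+V .$$

The kernel $\rho$ is radial with unit integral, and $\hat\rho$ is smooth and supported in the unit ball. The uniform velocity $V$ is an independent isotropic white noise. Writing $u\,dt=\sum_nh_n(x)\,dW_n$, we have

$$\sum_nh_n(x)\otimes h_n(y)=-S(x-y)+s(x)+s(y).\tag{7}$$

The matrix $s$ equals $S*\rho$ up to a constant. It is smooth, symmetric and solenoidal, with $|\partial^js|\le C_j(1+|x|)^{\xi-j}$. With $\mathcal L_n=\mathcal L_{h_n}$, our choice of $\kappa$ gives the Itô equation

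$$db=\tfrac12\sum_{\rm all}\mathcal L_n^2b\,dt-\sum_{\rm kept}\mathcal L_nb\,dW_n .\tag{8}$$

For $\eta>0$ this is a non-degenerate linear parabolic equation with smooth coefficients. The usual energy theory [13] gives unique smooth solutions for smooth data, with finite moments in the weighted spaces used below.

Only the last sum in (8) depends on $\eta$. The solution with cutoff $\eta$ is therefore the conditional expectation, given the kept modes, of any solution with a smaller cutoff, in the spirit of Ref. [14]. By martingale convergence, moment bounds uniform in $\eta$ imply convergence in the corresponding mean as $\eta\to0$.

In that limit define

$$(Ub)(x)=16\,b(2x,1),$$

which is evolution over unit time followed by a dilation preserving $M$. Let step $j=0,1,\dots$ last a time $2^{j(2-\xi)}$, with the frame rescaled by $2^j$. Scale invariance gives, in law,

$$M\big(b(T_k)\big)=M(b_k),\qquad T_k=\sum_{j<k}2^{j(2-\xi)},\tag{9}$$

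where $b_k$ is the image of $b$ under $k$ independent copies of $U$. Several fields are always evolved with the same noise.

We now show that $U$ improves both regularity and localization. The polynomial

$$\Pi(\gamma)=(\gamma+1)(\gamma+\xi-2)+\xi^2$$

has roots $-1<\gamma_-<0<\gamma_+=2+\zeta_0<2$. Fix $\gamma\in(\gamma_-,0)$ and set

$$\sigma=\tfrac12(3+\gamma)\in(1,\tfrac32),\qquad \nu=1-\tfrac12\xi>\tfrac12,\qquad w(x)=\exp\left[(1+|x|^2)^{1/4}\right].$$

Let $X$ be the Hilbert space of solenoidal fields with norm $\|b\|=\|wb\|_{H^{-\sigma}}$. Smooth compactly supported solenoidal fields are dense in $X$: one dilates slightly, mollifies, and cuts off a vector potential.

Consider a quadratic form $Q(b)=\iint K_{\alpha\beta}(x,y)b_\alpha(x)b_\beta(y)\,dx\,dy$. Along $\dot b=-\mathcal L_hb$ its kernel changes at the rate

$$(\mathcal D_hK)_{\alpha\beta}=[h(x)\cdot\partial_x+h(y)\cdot\partial_y]K_{\alpha\beta}+\partial_\alpha h_i(x)K_{i\beta}+\partial_\beta h_i(y)K_{\alpha i}.$$

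With $\mathcal G=\frac12\sum_{\rm all}\mathcal D_n^2$, Itô's formula reads

$$dQ=\Big[\mathcal GQ(b)-\sum_{\rm discarded}Q(\mathcal L_nb)\Big]dt+\sum_{\rm kept}\mathcal D_nQ(b)\,dW_n .\tag{10}$$

If $K$ depends only on $x-y$, the solenoidal matrix $s$ drops out and

$$(\mathcal GK)_{\alpha\beta}=S_{ij}\partial_i\partial_jK_{\alpha\beta}+\partial_\alpha S_{ij}\,\partial_jK_{i\beta}+\partial_\beta S_{ij}\,\partial_iK_{\alpha j}+K_{ij}\,\partial_\alpha\partial_\beta S_{ij}.\tag{11}$$

For $K=|x|^\gamma\delta_{\alpha\beta}$ this equals $|x|^\mu(A\delta_{\alpha\beta}+A'\hat x_\alpha\hat x_\beta)$, with

$$\mu=\gamma+\xi-2,\qquad A=2\gamma(\gamma+1)+2\xi(3+\xi),\qquad A'=6\gamma\xi+2\xi(3+\xi)(\xi-2).$$

Since $\mu A-A'=2\gamma\Pi(\gamma)$,

$$\mathcal G(|x|^\gamma\delta_{\alpha\beta})=\frac{2\gamma\Pi(\gamma)}{\mu}|x|^\mu\delta_{\alpha\beta}+\frac{A'}{\mu}|x|^\mu(\delta_{\alpha\beta}+\mu\hat x_\alpha\hat x_\beta).\tag{12}$$

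The last term is a Hessian. The first has a negative Fourier transform, because $\gamma<0$, $\Pi(\gamma)<0$ and $-3<\mu<0$. This is the coercivity found in Ref. [7].

To localize it, let $g=|x|^\gamma\chi(x)$. We take $\chi$ smooth, radial, positive definite and supported in the unit ball, with $\chi(0)=1$. Then $\hat g\asymp(1+|k|)^{-2\sigma}$, so the kernel $K=w(x)w(y)g(x-y)\delta$ defines a form $Q(b)\asymp\|b\|^2$. Put

$$\omega_n=(h_n\cdot\partial\log w)(x)+(h_n\cdot\partial\log w)(y).$$

The product rule gives

$$\mathcal GK=w(x)w(y)\Big[\mathcal G(g\delta)+\sum_n\omega_n\mathcal D_n(g\delta)+\tfrac12\sum_n(\omega_n^2+\mathcal D_n\omega_n)\,g\delta\Big].\tag{13}$$

Insert (7). Apart from $\chi\,\mathcal G(|x|^\gamma\delta)$, every term in the bracket is an amplitude $a(x,y)$ times a homogeneous function of $x-y$ of degree $\ell\ge\gamma-1$. Each amplitude is smooth, is supported in $|x-y|\le1$, and is bounded with all its derivatives. Indeed, the worst factor is $s\,(\partial\log w)^2=O(|x|^{\xi-1})$, and in $\mathcal D_n(g\delta)$ the frame enters only through $s(x)-s(y)$ and $\partial s$.

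Such a kernel defines a pseudodifferential operator of order $-3-\ell$. With $\psi=wb$, these terms are therefore bounded by $C\|\psi\|^2_{H^{1/2-\sigma}}$. By (12), the remaining term is at most

$$-c\|\psi\|^2_{H^{\nu-\sigma}}+C\|\operatorname{div}\psi\|^2_{H^{\nu-\sigma-1}}+C\|\psi\|^2_{H^{1/2-\sigma}} .$$

Now $\operatorname{div}\psi=\psi\cdot\partial\log w$ and $\nu>\frac12$. Interpolation then yields

$$\mathcal GQ(b)\le-c\|\psi\|^2_{H^{\nu-\sigma}}+C\|b\|^2 .\tag{14}$$

Gronwall's lemma gives, uniformly in $\eta$,

$$\sup_{t\le1}\langle\|b(t)\|^2\rangle+\int_0^1\Big\langle\|\psi\|^2_{H^{\nu-\sigma}}+\sum_{\rm discarded}\|\mathcal L_nb\|^2\Big\rangle dt\le C\|b(0)\|^2 .\tag{15}$$

Choose $\gamma'\in(\gamma_-,\gamma)$, with corresponding index $\sigma'\in(\sigma-\nu,\sigma)$. Apply (15) with $\sigma'$, starting from a time $t\le\frac12$, and average over $t$. The dissipation term in (15) controls this average. After the dilation we obtain

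$$\langle\|Ub\|_+^2\rangle\le C\|b\|^2,\qquad \|b\|_+=\|w(2\,\cdot)\,b\|_{H^{-\sigma'}} .\tag{16}$$

Balls of the norm $\|\cdot\|_+$ are compact in $X$, since $\sigma'<\sigma$ and $w(x)/w(2x)\to0$ at infinity.

For the limiting solution we define

$$p_*=\sup\left\{q:\ \langle\|b(1)\|^q\rangle\le C_q\|b(0)\|^q\ \text{ for all } b(0)\in X\right\}.\tag{17}$$

Everything below holds for each admissible $\gamma$, so one may take the $\gamma$ most favorable in (17).

To bound $p_*$ from below we estimate the quadratic variation in (10). It is at most $\sup_h|\mathcal D_hQ|^2$, taken over $h=\sum a_nh_n$ with $\sum a_n^2\le1$. Such fields satisfy

$$\|\partial h\|^2_{\dot H^{(1+\xi)/2}}\le Cc_\xi,\qquad |h(x)|\le C(1+|x|)^{\xi/2}.$$

The function $h\cdot\partial\log w$ is then bounded in $H^{(3+\xi)/2}$ on unit balls, and so is a multiplier on $H^{\pm\sigma}$. Its contribution to $\mathcal D_hQ$ is at most $C\|b\|^2$. For the rest we use

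$$|k\hat g(k)-(k+q)\hat g(k+q)|\le C|q|\,[\hat g(k)+\hat g(k+q)] .$$

This bounds the rest by $Cc_\xi^{1/2}\|f_1f_2\|_{\dot H^{\nu-3/2}}$, where $\hat f_1=\hat g|\hat\psi|$ and $\hat f_2=|\hat\psi|$.

The Sobolev product law [15] states that $\dot H^{s_1}\cdot\dot H^{s_2}\subset\dot H^{s_1+s_2-3/2}$ when $|s_i|<\frac32$ and $s_1+s_2>0$. We apply it with indices $(\sigma,\nu-\sigma)$ to the high frequencies of $f_2$, and with $(0,\nu)$ to the low ones. The result is

$$\sum_n|\mathcal D_nQ|^2\le C_1c_\xi\,Q\,\|\psi\|^2_{H^{\nu-\sigma}}+CQ^2 .$$

For $q>2$, the drift of $Q^{q/2}$ is consequently at most

$$\tfrac q2Q^{q/2-1}\left\{-\left[c-\tfrac14(q-2)C_1c_\xi\right]\|\psi\|^2_{H^{\nu-\sigma}}+CQ\right\}.$$

Thus $p_*\ge2+4c/(C_1c_\xi)>2$. For $\gamma=-\frac12$ and $\xi\le\frac12$, the principal constants $c$ and $C_1$ can be chosen independent of $\xi$. This proves $p_*\ge c/\xi$.

The zero mode of Ref. [3] enters through the form

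$$N(b)=-\iint|x-y|^{\gamma_+}b(x)\cdot b(y)\,dx\,dy=c\int|k|^{-3-\gamma_+}|\hat b|^2dk .$$

It is continuous and positive definite on $X$, because $\hat b$ is smooth and $\hat b(0)=0$. Equation (12), evaluated at $\gamma_+$, gives $\mathcal GN=0$.

The discarded sum in (10) disappears as $\eta\to0$. To see this, split $N(\mathcal L_nb)$ at wavenumber $k_0$. By (15), the part $|k|>k_0$ contributes at most $Ck_0^{\gamma-\gamma_+}$ to the averaged time integral. For $k_0\eta\le\frac12$, the part $|k|\le k_0$ is bounded by

$$C\int_{|k|\le k_0}|k|^{-1-\gamma_+}\int_{|q|>1/\eta}|q|^{-3-\xi}|\hat b(k-q)|^2\,dq\,dk\le C_{k_0}\,\eta^{\xi-\gamma}\|b\|^2 .$$

Let $\eta\to0$ and then $k_0\to\infty$. Including the dilation, we find

$$\langle N(Ub)\rangle=2^{-\zeta_0}N(b).\tag{18}$$

In particular, if $b\ne0$ then $Ub\ne0$ with positive probability.

Three geometric properties are needed next. Let $\Gamma$ be the group generated by the flows of smooth solenoidal fields that are either compactly supported or constant. It acts boundedly on $X$ by frozen-in transport, written $b\mapsto\Psi b$.

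**i)** *The support $\Sigma$ of the law of $(Ub^1,\dots,Ub^m)$ is invariant under $\Gamma$ and under rotations.*

Let $\Psi$ be the time-one flow of such a field $h$. Add the drift $h/\epsilon$ to $u$ during $[1-\epsilon,1]$, and call the resulting solution $\tilde b$. Thanks to $V$, this is a Cameron–Martin shift. The dilated image of $\tilde b(1)$ therefore lies in $\Sigma$ almost surely.

The kernel $\mathcal D_hK$ has degree $\gamma$ and a smooth bounded amplitude, so $|\mathcal D_hQ|\le C_hQ$. The same holds uniformly for the truncations of $h$, and with $\sigma'$ in place of $\sigma$. Hence (16) holds for $\tilde b$, uniformly in $\epsilon$.

Test the equation for $\tilde b$ against a smooth compactly supported field transported by the drift. Over the last interval, the Itô corrector contributes $O(\epsilon)$ and the martingale contributes $O(\epsilon^{1/2})$. The same estimate with $h=0$ gives $b(1-\epsilon)\to b(1)$ as distributions. Therefore $\tilde b(1)\to\Psi b(1)$ as distributions, in probability.

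After the dilation, (16) upgrades this to convergence in $X$. Since $\Sigma$ is closed and the dilation normalizes $\Gamma$, the set $\Sigma$ is $\Gamma$-invariant. Finally, a rotation is the strong limit on $X$ of the rotations by an angle cut off smoothly at a large radius. These belong to $\Gamma$.

**ii)** *The $\Gamma$-orbit of any $b\neq0$ spans a dense subspace of $X$.*

Let $X_0$ be the closed span, and let the functional $b\mapsto\int\mathsf A\cdot b$ annihilate it. By translation invariance we may mollify both $\mathsf A$ and the elements of $X_0$. Put $\mathsf B=\operatorname{curl}\mathsf A$. For smooth $b\in X_0$, differentiation along a flow gives $\int\mathsf B\cdot(b\times h)=0$ for every compactly supported solenoidal $h$. This means

$$b\cdot\partial\mathsf B=\mathsf B\cdot\partial b .$$

At a given point, the pairs $(b,\partial b)$ form a subspace of $\mathbb R^3\oplus\mathfrak{sl}(3)$. It is $SL(3)$-invariant, because $\Psi$ can be chosen linear near the point. It projects non-trivially on both summands, because $b$ is non-constant and can be translated. The summands are irreducible and inequivalent, so the subspace is everything.

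Choosing $b=0$ and $\partial b$ arbitrary at the point gives $\mathsf B=0$. The functional then vanishes on all of $X$.

**iii)** *Extend $N$ bilinearly to complex fields. If $z\neq0$, then $N(\Psi z)$ is not constant over $\Psi\in\Gamma$.*

Suppose it is constant. Take $\Psi_1,\Psi_2$ supported in two disjoint closed balls, and put $z_i=\Psi_iz-z$. Since $\Psi_1\Psi_2z=z+z_1+z_2$, we obtain $N(z_1,z_2)=0$.

An element of $\Gamma$ can fix the first ball while it rotates the second by any $R$ and carries it to a distant point $x$. The identity then holds with $z_2$ displaced in the same way. Its leading, dipolar, term for $|x|\to\infty$ gives

$$M(z_1)\cdot\left[\gamma_+\mathbb 1+(2-\gamma_+)\hat x\otimes\hat x\right]R\,M(z_2)=0 .$$

The matrix in brackets is invertible, and rotations span all $3\times3$ matrices. Thus $M(z_1)=0$ or $M(z_2)=0$.

Consequently, in at least one of any two disjoint balls, $M(\Psi z)=M(z)$ for all $\Psi$ supported there. Differentiating, $\int h\times z=0$ for all solenoidal $h$ supported in that ball. Hence $\operatorname{curl}(z\times e)=e\cdot\partial z=0$ in that ball for every constant vector $e$.

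It follows that $\partial z$ is supported at no more than one point. Since $z$ decays, so is $z$ itself. For $\sigma<\frac32$, the only such element of $H^{-\sigma}$ is zero, a contradiction.

We are now ready to study the transfer operator

$$PF(b)=\langle F(Ub)\rangle ,$$

acting on functions positively homogeneous of a fixed degree $p<p_*$. Combine (16) and (17) by Hölder's inequality. For each $\epsilon>0$ there is then a compact set $\mathcal K\subset X$ such that

$$\langle\|Ub\|^p\,;\,Ub\notin\mathcal K\rangle\le\epsilon\qquad(\|b\|\le1).\tag{19}$$

The same holds for pairs of fields.

Call $G$ *definite* if it is continuous, homogeneous of degree $p$, and positive for $b\ne0$. On $\mathcal K$ one has $\|b\|^p\le\epsilon+C_\epsilon G(b)$. Hence $P\|\cdot\|^p\le\epsilon\|\cdot\|^p+C_\epsilon PG$ for every $\epsilon>0$. Iteration gives

$$\langle\|b_k\|^p\rangle\le\epsilon^k\|b\|^p+C_\epsilon\sum_{j=1}^k\epsilon^{k-j}P^jG(b).\tag{20}$$

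By submultiplicativity we may define

$$\lambda(p)=2^{-\zeta(p)}=\lim_{k\to\infty}\Big[\sup_{\|b\|\le1}\langle\|b_k\|^p\rangle\Big]^{1/k}.$$

Equations (18) and (20), with $G=N$, give $\zeta(2)=\zeta_0$. Hölder's inequality then shows that $\lambda(p)>0$ and that $\zeta$ is concave.

There is a definite, rotation-invariant eigenfunction $\Phi$ with $P\Phi=\lambda\Phi$. To construct it, take $y>\lambda$ and let

$$\Phi_y=\sum_{k\ge0}y^{-k}P^k\|\cdot\|^p ,$$

with supremum $s_y$ on the unit ball. From $y^{-1}P\Phi_y=\Phi_y-\|\cdot\|^p\le(1-1/s_y)\Phi_y$ we get $s_y\ge y/(y-\lambda)$.

The functions $(\Phi_y/s_y)^{1/\max(p,1)}$ are even and subadditive, and $\Phi_y/s_y\le\|\cdot\|^p$. They are therefore equicontinuous. Along a sequence $y\downarrow\lambda$, the functions $\Phi_y/s_y$ converge uniformly on compact sets. By (19) and the preceding identity, they converge uniformly on the unit ball. The limit $\Phi$ has supremum one there and satisfies $P\Phi=\lambda\Phi$.

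If $\Phi(b)=0$ for some $b\ne0$, then $\Phi$ vanishes on the support of $Ub$. Its zero set is a closed subspace, so i) and ii) would give $\Phi=0$. Thus $\Phi$ is definite, and (20) yields

$$\lambda^k\Phi(b)\le\langle\|b_k\|^p\rangle\le(\lambda/2)^k\|b\|^p+C\lambda^k\Phi(b).\tag{21}$$

For $p=2$ we take $\Phi$ proportional to $N$.

Multiscaling follows at once. For $p<2$ put $\bar\lambda=\lambda(2)^{p/2}$ and

$$G=N^{p/2}-\bar\lambda^{-1}PN^{p/2}.$$

Jensen's inequality gives $G\ge0$. Equality at some $b\neq0$ would make $N(Ub)$ almost surely constant, contrary to i) and iii). So $G$ is definite.

The series $\sum_j\bar\lambda^{-j}P^jG$ telescopes and converges. By (20), $\langle\|b_k\|^p\rangle=o(\bar\lambda^k)$, and (21) then gives $\lambda(p)<\bar\lambda$. This is the first inequality in (5). The second follows from it by concavity.

The central step is alignment. Let $|b\wedge b'|$ denote the area spanned by two fields in $X$. We claim that

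$$\langle|b_k\wedge b_k'|^{p/2}\rangle\le C\theta^k\lambda^k\,|b\wedge b'|^{p/2}.\tag{22}$$

To prove it, introduce

$$\mathcal A(b,b')=\Big[\int_0^{2\pi}\Phi(b\cos t+b'\sin t)^{-2/p}dt\Big]^{-p/2}.$$

The integral is twice the area of the set $\{(a_1,a_2):\Phi(a_1b+a_2b')\le1\}$. So $\mathcal A$ is multiplied by $|\det|^{p/2}$ under a change of basis. It is continuous, positive on independent pairs, and at most $C|b\wedge b'|^{p/2}$.

The reverse Minkowski inequality gives $P^j\mathcal A\le\lambda^j\mathcal A$. For an independent pair, equality requires that, almost surely,

$$\Phi(a_1b_j+a_2b_j')=\beta_j\,\Phi(a_1b+a_2b')\quad\text{for all }a_1,a_2,$$

with a random factor $\beta_j\ge0$. Call the pair *dark* if this happens for every $j$.

Suppose first that there are no dark pairs. Then

$$G=\sum_{j\ge1}2^{-j}\left(\mathcal A-\lambda^{-j}P^j\mathcal A\right)$$

is continuous and positive on independent pairs, and it transforms like $\mathcal A$. The sequence $\lambda^{-k}P^k\mathcal A$ decreases to a limit, so $\lambda^{-k}P^kG\to0$ pointwise. Apply (19) to orthonormal pairs, as in the derivation of (20). This gives

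$$\langle|Ub\wedge Ub'|^{p/2}\rangle\le\tfrac12\lambda\,|b\wedge b'|^{p/2}+C\,PG(b,b').$$

Therefore $\lambda^{-k}\langle|b_k\wedge b'_k|^{p/2}\rangle\to0$ for each pair.

By (21), these functions of $(b,b')$ are equicontinuous and bounded on bounded sets. They converge uniformly on compact sets and hence, by (19), uniformly over orthonormal pairs. Their suprema over orthonormal pairs are submultiplicative in $k$. The decay is thus exponential, which is (22).

It remains to exclude dark pairs. For $p=2$, choose a dark pair to be $N$-orthonormal and put $z=b+ib'$. Then $N(Uz)=0$ almost surely. By i), $N$ vanishes on the orbit of a non-zero complex field, which contradicts iii). So (22) holds for $p=2$.

For general $p$, a dark pair would satisfy

$$\Phi(b_k)^{2/p}=C\,\mathcal A(b_k,b_k')^{2/p}\le C|b_k\wedge b_k'| .$$

Use (22) at order two, and then (20) at order two with $G=\Phi^{2/p}$. We would obtain $\langle\|b_k\|^2\rangle=o(\lambda(2)^k)$, contradicting (18). This proves (22) for all $p<p_*$.

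We shall use alignment in the following form. Put $\tau=\min(1,p/2)$. Given fields $b^1,\dots,b^m$ in the unit ball, let $b_k^*$ be the largest of the $b^i_k$ in norm. Decompose orthogonally

$$b_k^i=a_ib_k^*+b_k^{i\perp},\qquad |a_i|\le1 .$$

Since $\|b_k^{i\perp}\|\,\|b_k^*\|=|b_k^i\wedge b_k^*|$, Hölder's inequality with (21) and (22) gives

$$\big\langle\|b_k^*\|^{p-\tau}\|b_k^{i\perp}\|^\tau\big\rangle\le C\theta^k\lambda^k\max_{j,l}|b^j\wedge b^l|^\tau .\tag{23}$$

We can now establish the spectral gap. Let $\mathcal B$ be the Banach space of complex functions on $X$ that are positively homogeneous of degree $p$ and $\tau$-Hölder on the unit ball. Its norm is $|F|_\infty+[F]$, the sum of the supremum and the Hölder constant on that ball. It contains $\Phi$.

If $\|b'\|\le\|b\|$ and $b'=ab+b^\perp$ is the orthogonal decomposition, then

$$|F(b')-F(ab)|\le[F]\,\|b\|^{p-\tau}\|b^\perp\|^\tau,$$

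$$|F(ab)-F(b)|\le C|F|_\infty\|b\|^{p-\tau}\|b-b'\|^\tau .$$

The second bound uses homogeneity when $a\ge0$, and $\|b-b'\|\ge\|b\|$ when $a<0$. Apply these bounds to an evolved pair, and use (21) and (23):

$$|P^kF|_\infty\le C\lambda^k|F|_\infty,\qquad [P^kF]\le C\lambda^k\left(\theta^k[F]+|F|_\infty\right).\tag{24}$$

By (19) and the Arzelà–Ascoli theorem, $P$ maps the unit ball of $\mathcal B$ into a set totally bounded for $|\cdot|_\infty$.

Hennion's theorem [16] applies to an operator with this property that is also bounded in the weaker norm. It states that an inequality $\|P^kF\|_{\mathcal B}\le r_k\|F\|_{\mathcal B}+R_k|F|_\infty$ bounds the essential spectral radius by $\liminf r_k^{1/k}$. Here that radius is at most $\theta\lambda$.

We examine the eigenvalues of modulus $\lambda$ on two closed invariant subspaces. The first, $\mathcal B_0$, consists of the functions with zero average over rotations. The second, $\mathcal B_e$, consists of the even functions.

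Let $PF=e^{i\phi}\lambda F$ with $F\ne0$. By (21), $|F|\le C_0\Phi$, and we take the smallest such $C_0$. The function $G=C_0\Phi-|F|\ge0$ satisfies $PG\le\lambda G$. If it were definite, (20) and (21) would give $\Phi\le CG$, contradicting minimality. So $G(b)=0$ for some $b\neq0$.

At any such point, equality holds throughout

$$\lambda^k|F(b)|\le\langle|F(b_k)|\rangle\le C_0\lambda^k\Phi(b).$$

This forces

$$F(b_k)=e^{ik\phi}\,\frac{F(b)}{\Phi(b)}\,\Phi(b_k)\quad\text{almost surely, for every }k .$$

In particular $F=\alpha\Phi$ on the support $\Sigma$ of $Ub$, with a constant $\alpha$ of modulus $C_0$. Every non-zero point of $\Sigma$ is therefore again a zero of $G$.

If $F\in\mathcal B_0$, we average over rotations, using i), and find $\alpha=0$. This is impossible, so $\mathcal B_0$ carries no eigenvalue of modulus $\lambda$.

If $F\in\mathcal B_e$, let $b'$ be a linear combination of points $b^i\in\Sigma$. The even function $F_k=F-\alpha e^{ik\phi}\Phi$ vanishes on all real multiples of the $b_k^i$. By (23), $\langle|F_k(b'_k)|\rangle=O(\theta^k\lambda^k)$. On the other hand,

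$$\langle F_k(b'_k)\rangle=e^{ik\phi}\lambda^k(F-\alpha\Phi)(b').$$

Thus $F=\alpha\Phi$ on the span of $\Sigma$, which is dense by i) and ii).

Jordan blocks are excluded by (24). We conclude that, in the norm of $\mathcal B$,

$$\lambda^{-k}P^kF=\pi(F)\,\Phi+O(\theta^k)\quad(F\in\mathcal B_e),\qquad \lambda^{-k}P^kF=O(\theta^k)\quad(F\in\mathcal B_0).\tag{25}$$

The linear functional $\pi$ is rotation invariant, because $F(R\,\cdot)-F\in\mathcal B_0$.

Finally we return to the observables. Set

$$F_e=|B^o\cdot M|^p,\qquad F_o=\operatorname{sgn}(B^o\cdot M)\,F_e .$$

Then $F_e\in\mathcal B_e$ and $F_o\in\mathcal B_0$. Rotation invariance gives $\pi(F_e)=\pi_0|B^o|^p$. By i) and ii), $PF_e$ is definite. If $\pi_0$ were zero, (20) with $G=PF_e$ would contradict (21). Hence $\pi_0>0$.

Decompose the fields as in (23) at a step $n\le k$, and condition on that step. Up to an error $O(\theta^n\lambda^k)$ in $\langle f\rangle$, the vector with components $B^o\cdot M(b_k^i)$ may be replaced by $ay$. Here $a=(a_1,\dots,a_m)$, and $y$ is the value of $B^o\cdot M$ on the subsequent evolution of $b_n^*$. In terms of the even and odd parts of $f$,

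$$f(ay)=f_e(a)|y|^p+f_o(a)\operatorname{sgn}(y)|y|^p .$$

Applying (25) to the remaining $k-n$ steps gives

$$\lambda^{-k}\langle f\rangle=|B^o|^p\left[\pi_0Z_n+O(\theta^n+\theta^{k-n})\right],\qquad Z_n=\lambda^{-n}\langle f_e(a)\,\Phi(b_n^*)\rangle .\tag{26}$$

Letting $k\to\infty$ shows that $|Z_n-Z_{n'}|\le C\theta^n$ for $n'>n$. So $Z_n$ converges to a limit $Z$, and the choice $n=\lfloor k/2\rfloor$ makes the error in (26) exponentially small in $k$.

The limit $Z$ does not involve $B^o$ and vanishes for odd $f$. For $m=1$ and $f=|Y|^p$ it equals $\Phi(b^1)>0$. Positivity for general $m$ follows from $|Y|\ge|Y_1|$. All estimates are uniform for probes in a bounded subset of $X$.

For arbitrary $T$, choose the unit of length $r'$, comparable to $r$, so that $T=r'^{\,2-\xi}T_k$. Then $L/r'=C2^k[1+O(2^{-k})]$. Equations (6), (9) and (26) give (4), with an amplitude that may still depend continuously on $r/r'$, that is, on $\log_2(L/r)$ modulo one.

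The whole argument can be repeated with dilation factor 3. The positive amplitudes for $f=|Y|^p$ force the two exponents to coincide. The amplitude is then also a continuous function of $\log_3(L/r)$ modulo one. Since $\log2/\log3$ is irrational, it is constant. This completes the proof of the theorem.

We add three comments. First, expand (4) in spherical harmonics of the direction of $B^o$. Every sector $j\ge1$ is $O\big((r/L)^{\zeta(p)+\Delta(p)}\big)$. In terms of exponents,

$$\zeta_j(p)\ge\zeta(p)+\Delta(p)>\zeta(p)\qquad\text{for all } j\ge1 .$$

For quadratic $f$ this is the isotropic dominance of Ref. [4]. It now holds for all statistics of every order $p<p_*$, polynomial or not.

Second, there is no conflict with the divergent hyperskewness found in Ref. [6]. That ratio is normalized by a power of the second moment, which by (5) is much smaller than the absolute moment of the same order. Relative to the absolute moment, every odd moment of order below $p_*$ decays as a power of $r/L$.

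Third, the result has limits.

- The gap $\Delta(p)$ is not explicit, and we do not order the anisotropic sectors among themselves for $p\ne2$.
- We have not computed $p_*$. Orders $0<p\le2$, and an interval beyond 2, are covered for every $\xi<1$. Any given higher order is covered for small enough $\xi$, and otherwise whenever the one-step moment bound (17) holds at some larger order.
- The integral scale is the one that grows from a uniform initial field. We have not treated the steady state with an infrared cutoff.

In conclusion, the restoration of isotropy found for the magnetic pair correlation extends, non-perturbatively, to statistics of every order below $p_*$. Throughout the range $0<\xi<1$, each such order has a universal exponent, an isotropic leading amplitude and a positive gap to all anisotropic sectors. The exponents are multiscaling over the same range.
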